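\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\F{\mathbb F}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\cc{\curvearrowright}
\newcommand\eps{\varepsilon}
\newcommand\res{{\upharpoonright}}
\newcommand\Fix{\operatorname{Fix}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\IRS{\operatorname{IRS}}
\newcommand\Stab{\operatorname{Stab}}
\newcommand\Sub{\operatorname{Sub}}
\newcommand\cost{\operatorname{cost}}
\newcommand\dom{\operatorname{dom}}
\newcommand\ran{\operatorname{ran}}
\newcommand\step[1]{\medskip\noindent{\bf #1}.}

\begin{document}
\title{Invariant random subgroups of the free group\\ via first return maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
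\maketitle

\begin{abstract}
Bowen proved that the infinite index invariant random subgroups of a nonabelian free group form a Poulsen simplex. We give a one-page proof: realize the subgroup as the stabilizer of a random point, and change one generator on a small set so that its first return map becomes ergodic. A small change to a second generator gives short proofs of Bowen's two genericity theorems on totally non-free actions.
\end{abstract}

\noindent
{\bf Keywords}: invariant random subgroups, Poulsen simplex, totally non-free actions\\
{\bf MSC}: 37A15, 37A20

\tableofcontents

\section{Introduction}

An {\em invariant random subgroup} (IRS) of a countable group is a random subgroup whose law is unchanged by conjugation. The basic example is the stabilizer of a random point in a probability-measure-preserving (pmp) action, and there are no others \cite{AGV14}. Higher rank lattices have very few IRS's \cite{SZ94}, whereas Bowen \cite{Bo15} showed that free groups have a great many.

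Our main purpose is a short proof of Bowen's theorem that (1) the infinite index IRS's of a free group form a Poulsen simplex. We also reprove his theorems that (2) the generic such IRS is totally non-free and (3) every ergodic aperiodic pmp equivalence relation of cost less than $r$ comes from an IRS of the free group of rank $r$. The remaining result of \cite{Bo15}, an encoding of subshifts, is proved there by a direct construction and is not revisited here.

Throughout, $\F_r=\langle s_1,\dots,s_r\rangle$ is free of finite rank $r\ge2$, and $\Sub(\F_r)\subset\{0,1\}^{\F_r}$ is its compact space of subgroups. We write $\IRS_i(\F_r)$ for the set of conjugation-invariant Borel probability measures concentrated on subgroups of infinite index, with the weak* topology, and $\IRS_{ie}(\F_r)$ for the ergodic ones.

\subsection{The simplex $\IRS_i(\F_r)$}

A metrizable Choquet simplex with more than one point is called {\em Poulsen} if its extreme points are dense. The main result is \cite[Theorem 4.1]{Bo15}:

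\medskip
\noindent{\bf Theorem \ref{thm:poulsen}}.
{\em The simplex $\IRS_i(\F_r)$ is Poulsen. Its set of extreme points $\IRS_{ie}(\F_r)$ is a dense $G_\delta$, homeomorphic to $\ell^2$.}
\medskip

The original proof recursively builds an infinite tree of independent random Schreier graphs, glued at the sites of Bernoulli percolations, and rewires it. One must then show that the new law is invariant under moving the root, and that it is ergodic. We instead keep one probability space fixed and compose one generator with an automorphism of small support. Invariance is then automatic, and ergodicity takes a few lines. The proof is in \S\ref{sec:simplex} and does not depend on the later sections.

\begin{remark}
The ingredients are old. The action we start from is essentially that of \cite{AGV14}, and our small set corresponds to Bowen's first percolation. Modifying a transformation through its first return map \cite{Ka43} is a standard device of ergodic theory. Perturbation arguments also show that the traces on free groups, many free products and surface groups form Poulsen simplices \cite{OSV23,ISV24,GIV26}; those arguments take place in von Neumann algebras.
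\end{remark}

\subsection{Totally non-free actions}

Following Vershik \cite{Ve12}, a pmp action is {\em totally non-free} if the fixed point sets of the group elements generate the sigma-algebra modulo null sets. The second result is \cite[Corollary 3.4]{Bo15}:

\medskip
\noindent{\bf Corollary \ref{cor:tnf}}.
{\em For a residual set of $\eta\in\IRS_i(\F_r)$, the conjugation action $\F_r\cc(\Sub(\F_r),\eta)$ is totally non-free.}

\subsection{Measured equivalence relations}

The third result is \cite[Corollary 5.4]{Bo15}. We also prove the genericity statement behind it, \cite[Theorem 5.3]{Bo15}, as Theorem \ref{thm:generic}.

\medskip
\noindent{\bf Corollary \ref{cor:universal}}.
{\em Every ergodic aperiodic discrete pmp equivalence relation $(X,\mu,E)$ of cost less than $r$ is the orbit relation of an action of $\F_r$ whose stabilizer map is a measure-conjugacy onto an IRS. In particular, $E$ is isomorphic to the conjugacy relation on $\Sub(\F_r)$ equipped with this IRS.}
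\medskip

Both corollaries come from Proposition \ref{prop:coding}. The idea of storing a countable generating partition in the redundant part of one generator is Bowen's. He stores it in the lengths of periodic orbits; we store it in the exponents $k$ for which $s_2x=s_1^kx$. This removes the need for a change of free basis, the accompanying case analysis, and an auxiliary hyperfinite subrelation.

\begin{remark}
Le Ma\^itre \cite{LM14,LM18} gave another proof of Corollary \ref{cor:universal}, by constructing dense subgroups of full groups with the help of a theorem of Kittrell and Tsankov \cite{KT10}. That method yields actions with further properties which we do not obtain; see also \cite{EG16,CGL23}.
\end{remark}

\section{Preliminaries}

\subsection{Simplices}\label{sec:prelim}

A finite index subgroup of $\F_r$ is finitely generated and lies in only finitely many subgroups, so it is isolated in $\Sub(\F_r)$. Hence the infinite index subgroups form a compact invariant set, and $\IRS_i(\F_r)$ is the set of invariant probability measures on it. Such a set of measures is a metrizable Choquet simplex whose extreme points are the ergodic measures, and these form a $G_\delta$ \cite{Ph01}. Our simplex has more than one point, since it contains the point masses at $\{e\}$ and $[\F_r,\F_r]$. As in \cite{Bo15}, we quote from \cite{LOS78} that the extreme points of a Poulsen simplex form a space homeomorphic to $\ell^2$.

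\subsection{Actions}

All actions are pmp actions on a standard probability space $(X,\mu)$, all sets are measurable, and null sets are ignored. An action $\alpha$ of $\F_r$ is the same thing as an arbitrary $r$-tuple of automorphisms $\alpha(s_1),\dots,\alpha(s_r)$. Let $\Stab^\alpha:X\to\Sub(\F_r)$ be its stabilizer map and let $\mu_\alpha=\Stab^\alpha_*\mu$. Since $\Stab^\alpha$ is equivariant, $\mu_\alpha$ is invariant, and it is ergodic if $\alpha$ is. Put
$$d(\alpha,\beta)=\sum_{i=1}^r\mu\{x:\alpha(s_i)x\ne\beta(s_i)x\}.$$
If $g$ has word length $|g|$, then $\alpha(g)$ and $\beta(g)$ agree off a set of measure at most $|g|\,d(\alpha,\beta)$. Therefore
\begin{equation}\label{eq:cont}
\mu\big(\Fix\alpha(g)\vartriangle\Fix\beta(g)\big)\le |g|\,d(\alpha,\beta).
\end{equation}
A cylinder set in $\Sub(\F_r)$ involves only finitely many $g$, so $\mu_\beta\to\mu_\alpha$ as $d(\alpha,\beta)\to0$.

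If $a$ is an automorphism and $\mu(A)>0$, the {\em first return map} $a_A$ sends $x\in A$ to the first of the points $ax,a^2x,\dots$ that lies in $A$. It is a measure-preserving automorphism of $A$ \cite{Ka43}.

\section{The simplex of invariant measures}\label{sec:simplex}

\begin{thm}\label{thm:poulsen}
The simplex $\IRS_i(\F_r)$ is Poulsen. Its set of extreme points $\IRS_{ie}(\F_r)$ is a dense $G_\delta$, homeomorphic to $\ell^2$.
\end{thm}

\begin{proof}
By \S\ref{sec:prelim}, only density needs proof. Fix $\eta\in\IRS_i(\F_r)$ and $0<\eps<1$. We find an action $\alpha$ with $\mu_\alpha=\eta$, and an ergodic action $\beta$ with infinite orbits such that $d(\alpha,\beta)\le\eps$. Then $\mu_\beta\in\IRS_{ie}(\F_r)$, and $\mu_\beta\to\eta$ as $\eps\to0$ by \eqref{eq:cont}.

\step{Construction of $\alpha$}
Let $\F_r$ act on $X=[0,1]^{\F_r}$ by $(\alpha(g)x)(f)=x(fg)$. Choose a subgroup $H$ with law $\eta$, and give the cosets $fH$ independent uniform labels in $[0,1]$. Let $x(f)$ be the label of $fH$, and let $\mu$ be the law of $x$. The point $\alpha(g)x$ arises from $gHg^{-1}$ by the same recipe, so $\mu$ is invariant. Distinct cosets have distinct labels almost surely, so the stabilizer of $x$ is $H$. Thus $\mu_\alpha=\eta$. Also $\mu$ has no atoms, because $x(e)$ is uniform.

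The set $A=\{x:x(e)<\eps\}$ has measure $\eps$. Almost every $\alpha$-orbit meets $A$, since one of the infinitely many cosets of $H$ has label less than $\eps$.

\step{Construction of $\beta$}
Write $a=\alpha(s_1)$. Since $A$ is isomorphic to an interval, it has an ergodic automorphism $R$, for instance a copy of an irrational rotation. Let $T$ equal $R\,a_A^{-1}$ on $A$ and the identity off $A$. Define
$$\beta(s_1)=Ta,\qquad \beta(s_i)=\alpha(s_i)\quad(2\le i\le r).$$
Then $d(\alpha,\beta)\le\mu(a^{-1}A)=\eps$. Starting from $x\in A$, the map $Ta$ follows $a$ until the first return to $A$, at which moment it lands on $Ta_Ax=Rx$. So
$$(Ta)_A=R.$$

\step{Ergodicity}
Let $B$ be $\beta$-invariant. Then $B\cap A$ is $R$-invariant, so after passing to the complement we may assume $B\cap A=\emptyset$. Now $T$ is the identity on $B$, so $aB=T^{-1}(Ta)B=B$. Thus $B$ is $\alpha$-invariant and misses $A$, hence is null. So $\beta$ is ergodic. Its orbits are infinite because $\mu$ has no atoms.
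\end{proof}

\begin{remark}
Only $s_1$ was changed, so the same proof applies to $\Z*\Lambda$ for every nontrivial finitely generated group $\Lambda$.
\end{remark}

\section{Totally non-free actions}

For an action $\beta$, let $\Sigma_\beta$ be the sigma-algebra generated by the sets $\Fix\beta(g)$. It is $\beta$-invariant, and it is the pullback of the Borel sigma-algebra under $\Stab^\beta$. Since the spaces are standard, $\beta$ is totally non-free if and only if $\Stab^\beta$ is an isomorphism from $(X,\mu)$ to $(\Sub(\F_r),\mu_\beta)$. Let $E_\beta$ denote the orbit relation of $\beta$.

Call $K\subset\N$ {\em thick} if it contains arbitrarily long intervals. The next lemma is the usual exhaustion argument \cite[Lemma 7.10]{KM04} with restricted exponents.

\begin{lem}\label{lem:match}
Let $a$ be an ergodic automorphism of a finite measure space $(Y,\mu)$ and let $K$ be thick. If $P,Q\subset Y$ have equal measure, there is a measure-preserving bijection $\phi:P\to Q$ with $\phi(x)\in\{a^kx:k\in K\}$ for all $x\in P$.
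\end{lem}

\begin{proof}
Go through $K$ in increasing order. At stage $k$, match $x\in P$ with $a^kx$ whenever $a^kx\in Q$ and both points are still unmatched in their respective sets. The leftover sets $P'\subset P$ and $Q'\subset Q$ have equal measure, and $a^kP'\cap Q'=\emptyset$ for all $k\in K$. Suppose they are not null. By ergodicity, $W=P'\cup aP'\cup\dots\cup a^nP'$ has measure greater than $\mu(Y)-\mu(Q')$ for some $n$. But $a^kW$ misses $Q'$ whenever $[k,k+n]\subset K$, a contradiction.
\end{proof}

\begin{prop}\label{prop:coding}
Let $\alpha$ be an ergodic action, $a=\alpha(s_1)$ and $b=\alpha(s_2)$. Suppose $a$ is ergodic on the set $Y$ of points with infinite $a$-orbit, and let $C\subset Y\cap b^{-1}Y$ have positive measure. Then there is an ergodic totally non-free action $\beta$ such that
\begin{enumerate}
\item $\beta(s_i)=\alpha(s_i)$ for $i\ne2$, and $d(\alpha,\beta)\le2\mu(C)$;
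\item $E_\beta$ is generated by $b\res(X\setminus C)$ and the maps $\alpha(s_i)$, $i\ne2$.
\end{enumerate}
\end{prop}

\begin{proof}
The sets $M_k=\{x\in Y:bx=a^kx\}$ are pairwise disjoint. So for some $N\ge1$ the set
$$D=C\cup\bigcup_{k>N}M_k$$
has measure at most $2\mu(C)$. Both $D$ and $bD$ lie in $Y$.

\step{A generating partition}
This step is Rokhlin's classical construction. Let $B_1,B_2,\dots$ generate the sigma-algebra of $Y$. There are no atoms in $Y$, so we can split $D$ into sets $D_1,D_2,\dots$ of positive measure. For $x\in D_n$, let $t(x)$ be its first return time to $D_n$ under $a$, and let $J(x)=\{0\le j<t(x):a^jx\in B_n\}$. The sets $P_{n,J}=\{x\in D_n:J(x)=J\}$, with $J$ finite, form a countable partition $\mathcal P$ of $D$. For each $n$, ergodicity shows that every point of $Y$ has the form $a^jx$ with $x\in D_n$ and $0\le j<t(x)$. Hence
\begin{equation}\label{eq:gen}
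B_n=\bigcup_J\bigcup_{j\in J}a^jP_{n,J}.
\end{equation}

\step{Construction of $\beta$}
Choose pairwise disjoint thick sets $K_P\subset(N,\infty)$, for $P\in\mathcal P$, by giving each $P$ infinitely many of the intervals $[2^m,2^{m+1})$. By Lemma \ref{lem:match} there is an automorphism $c$ that agrees with $b$ off $D$ and maps each $P\in\mathcal P$ onto $bP$ using only the powers $a^k$, $k\in K_P$. Put $\beta(s_2)=c$ and leave the other generators unchanged. Then (1) is clear. Item (2) holds because $c\res D$ and $b\res(D\setminus C)$ both move points within their $a$-orbits.

A $\beta$-invariant set contains $Y$ or misses $Y$. If it misses $Y$, then $b=c$ on it, so it is $\alpha$-invariant and hence null. Thus $\beta$ is ergodic.

\step{Total non-freeness}
The set $Y=X\setminus\bigcup_{k\ge1}\Fix(a^k)$ belongs to $\Sigma_\beta$. For $x\in Y$ there is at most one $k$ with $cx=a^kx$. If $x\in P\in\mathcal P$, this $k$ exists and lies in $K_P$. If $x\notin D$, it cannot exceed $N$. Therefore
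$$P=Y\cap\bigcup_{k\in K_P}\Fix\beta(s_1^{-k}s_2)\in\Sigma_\beta\qquad(P\in\mathcal P).$$
By \eqref{eq:gen} and invariance, $\Sigma_\beta$ contains every subset of $Y$, and so every subset of each translate $\beta(g)Y$. These translates cover $X$.
\end{proof}

\begin{cor}\label{cor:tnf}
For a residual set of $\eta\in\IRS_i(\F_r)$, the conjugation action $\F_r\cc(\Sub(\F_r),\eta)$ is totally non-free.
\end{cor}

\begin{proof}
As in \cite{Bo15}, consider the set $\mathcal N$ of those $\eta\in\IRS_i(\F_r)$ for which almost every subgroup is its own normalizer. For such $\eta$ the stabilizer map of the conjugation action is the identity, so this action is totally non-free. The sets $Z_g=\{H:g\notin H,\ gHg^{-1}=H\}$ are closed, so $\mathcal N=\bigcap_{g,m}\{\eta:\eta(Z_g)<1/m\}$ is a $G_\delta$. It remains to show that $\mathcal N$ is dense.

Given $\eta$ and $\eps$, take $\alpha,A,\beta$ from the proof of Theorem \ref{thm:poulsen}. Let $Y$ be the union of the $\beta(s_1)$-orbits that meet $A$. Since the first return map to $A$ is $R$, the map $\beta(s_1)$ is ergodic on $Y$ and has infinite orbits there. Every other $\beta(s_1)$-orbit is an $\alpha(s_1)$-orbit that avoids $A$. Such an orbit is almost surely finite, since otherwise the infinitely many cosets $s_1^kH$ would all have labels at least $\eps$. So $Y$ is exactly the set of points with infinite $\beta(s_1)$-orbit.

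The set $C=A\cap\beta(s_2)^{-1}A=\{x:x(e)<\eps,\ x(s_2)<\eps\}$ has measure between $\eps^2$ and $\eps$. Proposition \ref{prop:coding}, applied to $\beta$ and $C$, gives an ergodic totally non-free action $\gamma$ with $d(\alpha,\gamma)\le3\eps$. Its orbits are infinite because $\mu$ has no atoms. If $g$ normalizes $\Stab^\gamma(x)$, then $x$ and $\gamma(g)x$ have the same stabilizer, so they are equal. Thus $\mu_\gamma\in\mathcal N$, and $\mu_\gamma\to\eta$ as $\eps\to0$.
\end{proof}

\section{Generic graphings}

Let $(X,\mu,E)$ be an ergodic discrete pmp equivalence relation which is aperiodic, meaning that its classes are infinite. Its {\em full group} $[E]$ consists of the automorphisms that move points within their classes. A {\em graphing} of $E$ is a countable family of measure-preserving partial bijections that generates $E$. The cost of a graphing is the sum of the measures of its domains, and $\cost(E)$ is the infimum of these costs. We use three standard facts.
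\begin{itemize}
\item[(a)] $[E]$ contains an ergodic element \cite[Theorem 3.5]{Ke10}.
\item[(b)] If $\mu(A)>0$, then $\cost(E)=\cost(E\res A)+\mu(X\setminus A)$, where $A$ carries the unnormalized measure \cite[Proposition II.6]{Ga00}. In particular $\cost(E)\ge1$, so the hypothesis $\cost(E)<r$ already forces $r\ge2$.
\item[(c)] The orbit relation of a free pmp action of $\F_r$ has cost $r$ \cite[Corollaire 1]{Ga00}.
\end{itemize}
Let $\Hom'_g(\F_r,[E])$ be the set of actions $\alpha$ such that $E_\alpha=E$ and $\alpha(s_1)$ is ergodic, with the metric $d$. Note that $\alpha(s_1)$ then has infinite orbits, as $\mu$ has no atoms.

The next two lemmas are known; compare \cite[Lemma 27.7]{KM04} for the first, and \cite[Proposition I.11]{Ga00} and \cite[\S5]{Bo15} for the second. We include their proofs.

\begin{lem}\label{lem:nonempty}
If $\cost(E)<r$, then $\Hom'_g(\F_r,[E])$ is nonempty.
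\end{lem}

\begin{proof}
Take an ergodic $a\in[E]$ and a set $A$ with $0<\mu(A)<r-\cost(E)$. By (b), $E\res A$ has a graphing of cost less than $r-1$. After subdividing domains, it is a union of families $\Phi_2,\dots,\Phi_r$, each of cost at most $1$. For each $i$, choose disjoint sets $U_\phi\subset X$, $\phi\in\Phi_i$, with $\mu(U_\phi)=\mu(\dom\phi)$. Lemma \ref{lem:match} gives bijections $U_\phi\to\dom\phi$ and $\ran\phi\to U_\phi$ that move points within $a$-orbits. Define $b_i\in[E]$ to be the composite $U_\phi\to\dom\phi\xrightarrow{\phi}\ran\phi\to U_\phi$ on each $U_\phi$, and the identity elsewhere. The relation generated by $a,b_2,\dots,b_r$ contains the graph of every $\phi$, so it contains $E\res A$. It equals $E$ because every $a$-orbit meets $A$.
\end{proof}

\begin{lem}\label{lem:redundant}
Suppose $\alpha$ is not free and $\alpha(s_1)$ has infinite orbits. Then for some $i\ge2$ and some $C$ of positive measure, $E_\alpha$ is generated by $\alpha(s_i)\res(X\setminus C)$ and the maps $\alpha(s_j)$, $j\ne i$.
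\end{lem}

\begin{proof}
Let $w=t_n\cdots t_1$ be a shortest nontrivial reduced word with $\mu(\Fix\alpha(w))>0$. This measure is unchanged by conjugating or inverting $w$. So $w$ is cyclically reduced and, as it is not a power of $s_1$, we may assume $t_1=s_i$ with $i\ge2$.

For $x\in\Fix\alpha(w)$ put $x_j=\alpha(t_j\cdots t_1)x$. By minimality, $x\notin\{x_1,\dots,x_{n-1}\}$ almost surely. Fix a countable algebra of sets that separates points. For some $U$ in this algebra, the set
$$C=\{x\in\Fix\alpha(w):x\in U,\ x_1,\dots,x_{n-1}\notin U\}$$
has positive measure. For $x\in C$, the path $x_1,\dots,x_n$ joins $\alpha(s_i)x$ to $x$, and only its last vertex is in $C$. It could traverse an edge $(y,\alpha(s_i)y)$ with $y\in C$ only if $t_n=s_i^{-1}$, which is impossible since $w$ is cyclically reduced. So all these edges can be deleted at once without changing the orbits.
\end{proof}

\begin{thm}\label{thm:generic}
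If $\cost(E)<r$, then the actions $\beta$ for which $\Stab^\beta$ is an isomorphism from $(X,\mu)$ to $(\Sub(\F_r),\mu_\beta)$ form a nonempty dense $G_\delta$ subset of $\Hom'_g(\F_r,[E])$.
\end{thm}

\begin{proof}
These are the totally non-free actions. Let $B_1,B_2,\dots$ generate the sigma-algebra of $X$. Then $\beta$ is totally non-free if and only if, for all $n$ and $m$, some finite Boolean combination of the sets $\Fix\beta(g)$ differs from $B_n$ by a set of measure less than $1/m$. For fixed $n,m$ this is an open condition by \eqref{eq:cont}. So our set is a $G_\delta$.

Let $\alpha\in\Hom'_g(\F_r,[E])$; such $\alpha$ exist by Lemma \ref{lem:nonempty}. By (c), $\alpha$ is not free. Take $i$ and $C$ from Lemma \ref{lem:redundant}, and renumber so that $i=2$. The conclusion of that lemma persists when $C$ is shrunk, so $\mu(C)>0$ can be taken as small as we like. Proposition \ref{prop:coding}, with $Y=X$, gives a totally non-free $\beta$ with $\beta(s_1)=\alpha(s_1)$, $E_\beta=E$ and $d(\alpha,\beta)\le2\mu(C)$.
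\end{proof}

\begin{cor}\label{cor:universal}
Every ergodic aperiodic discrete pmp equivalence relation $(X,\mu,E)$ of cost less than $r$ is the orbit relation of an action of $\F_r$ whose stabilizer map is a measure-conjugacy onto an IRS. In particular, $E$ is isomorphic to the conjugacy relation on $\Sub(\F_r)$ equipped with this IRS.
\end{cor}

\begin{proof}
Take $\beta$ from Theorem \ref{thm:generic}. The map $\Stab^\beta$ is an equivariant isomorphism, so it carries $E_\beta=E$ onto the conjugacy relation.
\end{proof}

\end{document}
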